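# Broadcast Cooperation of Two Colocated Users with a Doubly Exponential Gap to Joint Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract**

A transmitter without channel state information sends a layered message to two colocated users over independent block Rayleigh fading channels. The users cooperate over Gaussian links of capacity $C$ in each direction. The amplify-forward, compress-forward and decode-forward strategies of Steiner, Sanderovich and Shamai stay below the average rate of joint decoding by at least a constant times $e^{-C}$, however many sessions they use. We give a multi-session strategy whose gap is at most $\exp(-ce^{2C})$ for large $C$. Its layers are multilevel-coded sparse pulses, and the users refine their compression only on the few coordinates needed for the next decision. We also prove that this order is optimal among successive strategies, which may use any codebooks and any interactive protocol but treat later layers as white Gaussian noise. For this class the optimal gap is $\exp(-\Theta(e^{2C}))$, and a bounded number of decode-and-exchange cycles gives only singly exponential decay.

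## I. Introduction

When a slowly fading channel is unknown to the transmitter, the broadcast approach [3] superimposes many coded layers, and the receiver decodes as many as its channel permits. Steiner, Sanderovich and Shamai [1] combined this approach with cooperation between two colocated receivers. Their main results, Propositions 5.2 and 6.2 of [1], give the equivalent fading gains of multi-session amplify-forward (AF) and compress-forward (CF). In each session the users remove the layers they have both decoded and forward what remains. These strategies are also presented in the survey [2], and we know of no better ones for this model.

Related protocols for colocated users appear in [4], and iterative conferencing is studied in [5], [6], [7]. For a fixed Gaussian channel with a one-way link, no finite link capacity attains the joint decoding rate [8], [9]. For the fading problem, [1] found numerically that CF comes close to joint decoding. Here we ask how fast the remaining gap can be made to vanish.

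Section II summarizes the results and Section III defines the model. Section IV gives the reference bounds. The new strategy is presented in Section V and the converse in Section VI. Sections VII and VIII discuss the results, and the proofs are in the appendices.

## II. Main Contributions

Let $\Delta$ be the gap between the average rate of joint decoding and the best average rate of a successive strategy, as defined in Section III. We prove that, for every source power,

$$\log\frac1\Delta=\Theta\big(e^{2C}\big),\qquad C\to\infty. \tag{1}$$

In terms of the cooperation power $P_r$, the comparison is as follows.

| Cooperation link | Gap of the strategies of [1] | Optimal successive gap |
|---|---|---|
| Narrow-band, $C=\log(1+P_r)$ | $\Omega(1/P_r)$ | $\exp(-\Theta(P_r^2))$ |
| Wide-band, $C=P_r$ | $\Omega(e^{-P_r})$ | $\exp(-\Theta(e^{2P_r}))$ |

The achievability part, Proposition 5.2, combines several known tools. These are multilevel coding [10], diagonal layering [11] and exact channel simulation [12]. Kadampot, Tahmasbi and Bloch [13] used the geometric decay of the level capacities of a pulse signal for covert communication. We use a similar decay to decide where compression accuracy is needed.

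The converse, Proposition 6.2, uses the monotonicity of conditional mutual information under public discussion [14] and an entropy power inequality of Courtade [15]. It is proved for successive strategies, a class that contains those of [1] and ours. We do not prove it for unrestricted codes.

## III. Channel Model

The model is that of [1]. Logarithms are natural and rates are per complex symbol. User $i\in\{1,2\}$ receives $h_i\mathbf x+\mathbf n_i$ over a block of $L$ symbols. The noise is $\mathcal{CN}(0,1)$, the coefficients $h_i\sim\mathcal{CN}(0,1)$ are independent, and the source power is $P$. Both users know $(h_1,h_2)$, and the transmitter does not. User 1 is the destination.

Put $s_i=|h_i|^2$ and $S=s_1+s_2$, and call $(s_1,s_2)$ the *state*. After phase correction and scaling,

$$Y_i=\sqrt{s_i}\,X+N_i\in\mathbb R^{2L},\qquad \mathbb E\|X\|^2\le 2LP, \tag{2}$$

where $N_1,N_2$ are independent standard Gaussian vectors. Write $Y=(Y_1,Y_2)$ and $V_i=\sqrt{s_i}\,Y_i$. The combined signal $(V_1+V_2)/S$ equals $X$ plus white noise of variance $1/S$.

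Each user has a complex Gaussian link to the other, with unit noise variance. In every state it may spend expected energy $LP_r$ per block, on a schedule fixed by the state. A narrow-band link has $L$ uses, and then $C=\log(1+P_r)$. A wide-band link has any finite number of uses, and then $C=P_r$. All results hold for both.

*Definition 3.1:* A *successive strategy* consists of powers $P\ge z_0>z_1>\dots>z_n=0$, positive rates $r_1,\dots,r_n$, and the following objects for a sequence $L\to\infty$.

1) *Layers.* There are independent random codebooks $\Omega_1,\dots,\Omega_n$, shared randomness $\Omega_0$, and messages $W_j$ uniform on $e^{Lr_j+o(L)}$ values. The source sends $X=\sum_jU_j$. The codeword $U_j$ is a function of $(\Omega_j,W_j)$, and averaged over both it is white Gaussian with variance $z_{j-1}-z_j$.

2) *Stages.* In stage $j=1,\dots,n$, every link input is an arbitrary function of the sender's $Y_i$, of $\Omega_0,\dots,\Omega_j$, and of the link outputs it has received. The destination then estimates $W_j$ from the same kind of data.

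Layer $j$ is *decoded* in a state if the error probability of $(W_1,\dots,W_j)$ tends to zero in that state. The average rate is $R=\sum_jr_j\Pr\{\text{layer }j\text{ is decoded}\}$, and $R_{suc}$ is its supremum.

The Gaussian condition leaves the structure of each codebook free. Any codebook of equal-energy words satisfies it after a random rotation and a random scaling that tends to one. The continuous layerings of [1] are limits of successive strategies.

Below, positive constants $c,c',c_1,\dots$ and the constants in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $P$.

## IV. Reference Bounds

### A. Joint decoding upper bound

We index a layer by its residual interference $z$ and by the noise variance $\eta$ that it tolerates. Let

$$G(\eta)=\Pr\{1/S\le\eta\}=(1+1/\eta)e^{-1/\eta},\qquad \phi_z(\eta)=\frac{G(\eta)}{z+\eta},$$

with $G(0)=0$. Then

$$\frac{\partial}{\partial\eta}\log\phi_z(\eta)=\frac{z-(\eta^3+\eta^2-\eta)}{(\eta^3+\eta^2)(z+\eta)}. \tag{3}$$

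Thus $\phi_z$ is maximized at the positive root $\eta^*(z)$ of $\eta^3+\eta^2-\eta=z$. In these variables, the broadcasting upper bound of [1, eq. (7)] is

$$R_{UB}=\int_0^P\phi_z(\eta^*(z))\,dz, \tag{4}$$

and $\Delta=R_{UB}-R_{suc}$. Define

$$\eta_0=\eta^*(0)=\tfrac{\sqrt5-1}{2},\qquad \bar\eta=\eta^*(P),\qquad D=3\bar\eta^2+2\bar\eta-1.$$

On $[0,P]$ we have $1/D\le d\eta^*/dz\le1$. The derivative (3) changes sign once, at a simple zero. By compactness,

$$\phi_z(\eta^*(z))-\phi_z(\eta)\ge c_1\min\{1,(\eta-\eta^*(z))^2\},\qquad z\in[P/2,P],\ \eta\ge0. \tag{5}$$

### B. Gap of the earlier strategies

*Proposition 4.1:* For any layer power allocation and any number of sessions, the AF, CF and decode-forward strategies of [1] have average rate at most $R_{UB}-ce^{-C}$.

*Proof:* See Appendix A.

## V. Selective Refinement Cooperation

### A. Pulse layers

Let $B_1,\dots,B_J$ be independent fair bits. Put $A_k=B_{k+1}\cdots B_J$ for $0\le k<J$, and $A_J=1$. A thin layer uses the symbol $aA_0$ with $a=2^{-1/2}$, so its power is $p=2^{-J-1}$.

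The bits are learned in the order $B_J,\dots,B_1$. A coordinate is *alive* at level $k$ if $A_k=1$, which has probability $2^{k-J}$. Only alive coordinates carry information on $B_k$. For a standard Gaussian $N$, define

$$\psi_k(w)=I(B_k;\,aA_0+\sqrt w\,N\mid A_k),\qquad \psi(w)=\sum_{k=1}^J\psi_k(w).$$

*Lemma 5.1:* For $w\ge1/2$,

$$\frac{d\psi_k}{d(1/w)}\le e\,p\,2^{-k},\qquad \frac{d\psi}{d(1/w)}\ge(1-e2^{-J})\frac p2. \tag{6}$$

*Proof:* See Appendix B.

Hence the levels most sensitive to noise are those with the fewest alive coordinates.

### B. Multi-session cooperation

The block is split into two halves. Each user decodes one half and helps on the other. The helper first describes its observation coarsely, with compression noise of variance $\sigma^2$. The decoder announces every message that it decodes, so the helper always knows the alive coordinates.

The *margin* of the layer at $z$ is $\mu=\eta^*(z)-1/S$. If $\mu\ge\sigma^2$, the coarse description suffices. Otherwise the helper refines the alive coordinates of the last $\kappa$ levels. This costs $O(2^\kappa)$ nats per decoded nat, and by (6) it reduces the effect of the compression noise to $O(2^{-\kappa}\sigma^2)$.

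A layer of margin $\mu$ therefore costs $O(\sigma^2/\mu)$ per nat. All layers down to margin $\delta$ together cost only $O(\sigma^2\log(\sigma^2/\delta))$.

*Proposition 5.2:* Suppose that $0<\delta\le\sigma^2\le1/10$ and

$$C>\tfrac12\log\Big(1+\frac{P+\bar\eta}{\sigma^2}\Big)+\tfrac12\log\Big(1+\frac P{\eta_0}\Big)+160D\sigma^2\log\frac{\sigma^2}{\delta}. \tag{7}$$

Then, with the layering that is optimal for joint decoding, both users attain the equivalent fading gain $S/(1+\delta S)$. In particular,

$$R_{suc}\ge\int_0^P\frac{G(\eta^*(z)-\delta)}{z+\eta^*(z)}\,dz. \tag{8}$$

Let $\Lambda=e(1+P+\bar\eta)(1+P/\eta_0)$. For every $C\ge\frac12\log(10\Lambda)$,

$$\Delta\le0.135\,\log\Big(1+\frac P{\eta_0}\Big)\exp\Big(-\frac{e^{2C}}{320D\Lambda}\Big). \tag{9}$$

*Proof:* See Appendix B.

## VI. Converse for Successive Strategies

Fix a successive strategy and a state. Let $M_j=(\Omega_0,\dots,\Omega_j,W_1,\dots,W_j)$. Let $T_j$ consist of all link outputs in stages $1,\dots,j$, and put $F_j=(M_j,T_j)$. Pass to a subsequence of block lengths along which all the limits

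$$\Phi_j=\lim\frac1LI(Y;F_j)$$

exist. We have $I(Y;M_j)\le L\log(1+SP)$. A link use with input $x$ adds at most $\log(1+\mathbb E|x|^2)$, so $I(Y;T_j\mid M_j)\le2LC$. Therefore

$$0=\Phi_0\le\Phi_1\le\dots\le\Phi_n\le\log(1+SP)+2C. \tag{10}$$

For $j<k$, define

$$\theta_j=\frac{z_j}{1+Sz_j},\qquad \varepsilon_{jk}=\log\frac{1+Sz_j}{1+Sz_k}-\sum_{l=j+1}^kr_l.$$

The quantity $\varepsilon_{jk}$ is the capacity that layers $j+1,\dots,k$ leave unused under joint decoding. If it is small, decoding these layers must increase $\Phi$.

*Lemma 6.1:* Suppose that layer $k$ is decoded in the given state. Let $j<k$ and $d=\theta_j-\theta_k$. Then $\varepsilon_{jk}\ge0$, and every integer $K\ge1$ with $Kd\le\theta_j$ satisfies

$$e^{K\varepsilon_{jk}}\ge1+\frac{s_1s_2}{4(1+SP)}\,K^2d^2\,e^{-\Phi_j-K(\Phi_k-\Phi_j)}. \tag{11}$$

*Proof:* See Appendix C.

For a nearly optimal strategy, (11) forces $e^{\Phi}$ to grow by a constant each time the margin shrinks by a factor of four. By (10), this can happen only $O(e^{2C})$ times.

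*Proposition 6.2:* For every $C>0$,

$$\Delta\ge\exp(-c'e^{2C}). \tag{12}$$

If a successive strategy uses the links in at most $r$ stages in every state, then its average rate satisfies

$$R_{UB}-R\ge\frac{c\,e^{-8C}}{(r+1)^4}. \tag{13}$$

*Proof:* See Appendix D.

Together, (9) and (12) prove (1).

## VII. Discussion

Both users decode the same layers in Proposition 5.2. The result therefore also covers the common-information settings of [1, Section IX].

The shared randomness is not needed for the average throughput. The link codes can meet their energy constraints surely. Since $z_0<P$ in the construction, source words that exceed the power constraint are rare and can be replaced by zero. One may then fix the best realization of the randomness.

Superposition coding is optimal under joint decoding [3], [16], so $R_{UB}$ bounds the average rate of every code. Thus (9) also determines the unrestricted expected capacity to within a doubly exponentially small error.

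The constants have not been optimized, and we claim no improvement over [1] at small $C$. For $P=20$ dB, (9) gives $\Delta\le\exp(-10^{-9}e^{2C})$ whenever $C\ge6.6$. The strategy uses very many sessions. By (13), any successive strategy with a gap of this order needs doubly exponentially many stages with communication.

## VIII. Conclusion

Multi-session cooperation becomes much more effective when the codebooks let decoded messages indicate where accuracy is needed next. The gap to joint decoding then falls from at least $ce^{-C}$ to $\exp(-\Theta(e^{2C}))$, and no successive strategy improves this order. It remains open whether (12) holds for all codes, and even whether some non-successive scheme attains $R_{UB}$ at finite $C$.

## Appendix A: Gap of the Earlier Strategies

Up to exchanging the users, each AF and CF strategy of [1] has an equivalent gain of the form $s_1+s_2x/(1+x)$.

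For AF we have $x\le P_r$, by [1, (12), (25), (B.4)–(B.7)]. For CF, $x$ is the reciprocal of the compression noise variance. In a single session $1+x\le e^C$, by [1, (35), (39), (40)]. For several sessions with powers $\delta_k$, the recursion [1, (D.4)] reads

$$1+b_kx_k=(1+\delta_k)(1+b_kx_{k-1}),\qquad b_k\ge1,\quad x_0=0.$$

Hence $1+x_k\le(1+\delta_k)(1+x_{k-1})$, and $1+x\le e^{P_r}$. Decode-forward does no better than the gain $\max(s_1,s_2)$. In every case,

$$s_{eq}\le S-e^{-C}\min(s_1,s_2).$$

The ratio $s_1/S$ is uniform and independent of $S$. So $\min(s_1,s_2)\ge S/3$ with probability $1/3$, and

$$\Pr\{1/s_{eq}\le\eta\}\le\tfrac23G(\eta)+\tfrac13G\big(\eta(1-e^{-C}/3)\big). \tag{A.1}$$

By [1, (18)], the average rate is at most

$$\int_0^P\sup_\eta\frac{\Pr\{1/s_{eq}\le\eta\}}{z+\eta}\,dz.$$

The integrand never exceeds that of (4). Take $z\in[P/2,P]$. If $|\eta-\eta^*(z)|\le1/2$, the right side of (A.1) is at most $G(\eta)-ce^{-C}$, because $G'$ is positive and continuous on $(0,\infty)$. For all other $\eta$, (5) gives a constant loss. Integrating over $z$ proves the proposition. ∎

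## Appendix B: Achievability

### A. Proof of Lemma 5.1

Put $\gamma=a^2/w\le1$ and $O=\sqrt\gamma A_0+N$. By the chain rule,

$$\psi_k=I(A_0;O\mid A_k)-I(A_0;O\mid A_{k-1}),\qquad \psi=I(A_0;O).$$

Let $q_k=\mathbb E\big[\mathbb E[A_0\mid O,A_k]^2\big]$. The derivative of mutual information in $\gamma$ is half the minimum mean-square error [17]. Hence

$$\frac{d\psi_k}{d\gamma}=\frac{q_{k-1}-q_k}2,\qquad \frac{d\psi}{d\gamma}=\frac{2^{-J}-q_J}2. \tag{B.1}$$

Given $A_k=1$, a pulse has prior probability $\pi=2^{-k}$. Its posterior probability is $\hat\pi=\pi\ell/(1-\pi+\pi\ell)$, where the likelihood ratio $\ell$ satisfies $\mathbb E[\ell\mid A_0=1]=e^\gamma$. Since $\hat\pi$ is concave in $\ell$,

$$\mathbb E[\hat\pi^2\mid A_k=1]=\pi\,\mathbb E[\hat\pi\mid A_0=1]\le e\pi^2.$$

Thus $0\le q_k\le e2^{-J-k}$, and (B.1) gives (6). ∎

### B. Gaussian descriptions

We use the following fact. Suppose that a user holds a vector $V$ of $m$ i.i.d. $\mathcal N(0,\alpha)$ entries, and let $v,\epsilon>0$. Using fresh shared randomness, it can form $V+N'$, where $N'$ is white Gaussian of variance $v$ and independent of everything generated earlier. It can convey $V+N'$, with probability tending to one, by an index of

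$$m\big[\tfrac12\log(1+\alpha/v)+\epsilon\big]\ \text{nats}. \tag{B.2}$$

This follows from the strong functional representation lemma [12, Theorem 1]. For any pair $(V,V')$ with mutual information $I<\infty$ bits, that lemma gives a variable $\Xi$, independent of $V$, such that $V'$ is a function of $(V,\Xi)$ and

$$H(V'\mid\Xi)\le I+\log_2(I+1)+4.$$

Apply it independently to segments of a large fixed length, use prefix codes, and invoke the law of large numbers.

### C. Encoding

Fix a large $J$. Take $n=\lceil P/p\rceil-1$ layers, and put

$$z_j=(n-j)p,\qquad \nu_j=z_j+\eta^*(z_j),\qquad \rho_j=(1-3\cdot2^{-J})\frac p{2\nu_j}.$$

Integrating (6) gives $\rho_j<\psi(\nu_j)$.

Divide each half of the $2L$ real coordinates into $J^2$ sub-blocks of length $m=L/J^2$. The following construction is made independently for each layer $j$ and each half.

There are $J^2-J+1$ messages of $m\rho_j$ nats each. Every value of message $b$ is assigned $J$ independent strings of $m$ fair bits. The $k$th string of the transmitted value supplies the bits $B_k$ of sub-block $b+k-1$. Bits not supplied in this way are drawn at random and stored in the codebook.

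In sub-block $b+k-1$, the levels above $k$ come from messages earlier than $b$ or from the codebook. The alive set at level $k$ is therefore known before message $b$ is decoded.

Let $\mathbf A\in\{0,1\}^m$ be the vector of pulse indicators $A_0$ in a sub-block. The signal sent there is

$$\sqrt p\;\xi\,Q\,\mathbf A/\|\mathbf A\|. \tag{B.3}$$

Here $Q$ is a Haar orthogonal matrix and $\xi^2$ is chi-squared with $m$ degrees of freedom. Both are drawn independently for each sub-block and stored in $\Omega_j$. If $\mathbf A=0$, a fixed unit vector replaces $\mathbf A/\|\mathbf A\|$.

By (B.3), $U_j$ is exactly white Gaussian with variance $p$. The pulse amplitude $a'=\sqrt p\,\xi/\|\mathbf A\|$ tends to $a$ in probability. The rate of layer $j$ is

$$r_j=2\rho_j\,\frac{J^2-J+1}{J^2}=\big(1-O(1/J)\big)\frac p{\nu_j},\qquad r_j\le\frac p{\nu_j}. \tag{B.4}$$

### D. Cooperation and decoding

Let $\mu_j=\eta^*(z_j)-1/S$, which decreases in $j$. The users decode the layers with $\mu_j\ge\delta$. If there are none they stay silent, so we may assume $1/S\le\bar\eta$.

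The number of steps does not depend on $L$. It therefore suffices to show that each step fails with vanishing probability in the ideal process, where all earlier messages and descriptions are replaced by their correct values.

On each half, the helper $i$ first describes $V_i/S$ with error $N_c$ of variance $\sigma^2$. The entries of $V_i/S$ are i.i.d. Gaussian with variance at most $P+\bar\eta$. The decoder adds its own share and obtains $(V_1+V_2)/S+N_c$.

In stage $j$ the decoder subtracts the earlier layers and applies $Q^{\mathsf T}$ in each sub-block. This gives

$$a'\mathbf A+N_w+Q^{\mathsf T}N_c. \tag{B.5}$$

Here $N_w$ is white Gaussian with variance $w=z_j+1/S=\nu_j-\mu_j$. The two noise terms are independent of each other and of $(\Omega_j,W_j)$.

The messages are decoded in order, and each is announced to the helper. For each message, level $k$ is observed with compression noise of variance $v_k$, chosen as follows.

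*Case $\mu_j\ge\sigma^2$.* Nothing is refined, and $v_k=\sigma^2$ for all $k$.

*Case $\delta\le\mu_j<\sigma^2$.* Let $\kappa=\lceil\log_2(16\sigma^2/\mu_j)\rceil$, which is at most $J$ when $J$ is large. Set

$$v_k=\tfrac12\sigma^24^{k-\kappa}\quad(k\le\kappa),\qquad v_k=\sigma^2\quad(k>\kappa).$$

For message $b$ and each $k\le\kappa$, the helper takes the entries of $Q^{\mathsf T}N_c$ on the level-$k$ alive set of sub-block $b+k-1$. It knows these entries, and they are i.i.d. $\mathcal N(0,\sigma^2)$. It describes them with error variance $v_k$. The decoder subtracts the description from (B.5), which leaves independent compression noise of variance $v_k$.

We claim that in both cases

$$\sum_k\psi_k(w+v_k)\ge\psi(\nu_j)>\rho_j. \tag{B.6}$$

In the first case this holds because $w+\sigma^2\le\nu_j$. In the second case,

$$\sum_k2^{-k}v_k\le2^{1-\kappa}\sigma^2\le\mu_j/8,\qquad w>1/2,\qquad w/\nu_j\ge0.83.$$

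For $J\ge7$, Lemma 5.1 then gives

$$\sum_k\psi_k(w+v_k)-\psi(\nu_j)\ge0.97\,\frac{p\mu_j}{2w\nu_j}-\frac{ep}{w^2}\sum_k2^{-k}v_k\ge\frac{p\mu_j}{w^2}\Big(0.40-\frac e8\Big)>0.$$

To decode message $b$, the decoder computes a score for each candidate. The score is the sum, over the levels $k$ and their alive coordinates, of

$$\log\frac{f_k(y\mid B_k,\,A_k=1)}{f_k(y\mid A_k=1)},$$

where $f_k$ is the density of $aA_0+\sqrt{w+v_k}\,N$. The decoder selects the unique candidate whose score exceeds $m\rho'$, where $\rho_j<\rho'<\psi(\nu_j)$.

Each summand is Lipschitz in $y$, so replacing $a'$ by $a$ changes a score by $o(m)$ in probability. By the law of large numbers and (B.6), the true candidate passes with probability tending to one.

The strings of a false candidate are independent of the observations and of the alive sets. The exponential of its score therefore has mean one. The probability that some false candidate passes is $O(e^{m(\rho_j-\rho')})$, which tends to zero.

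### E. Link load and average rate

Each link carries three kinds of data. We count nats per complex symbol and omit the arbitrarily small terms $\epsilon$ of (B.2).

1) *Coarse description.* This costs at most $\frac12\log(1+(P+\bar\eta)/\sigma^2)$.

2) *Announcements.* These cost $\frac12\sum_jr_j\le\frac12\log(1+P/\eta_0)+p/(2\eta_0)$.

3) *Refinements.* An alive set at level $k$ has $m(2^{k-J}+o(1))$ elements with probability tending to one. So a refined layer costs at most

$$2^{\kappa-J}\cdot\frac12\sum_{l\ge0}2^{-l}\log(1+2\cdot4^l)<2.5\cdot2^{\kappa-J}<\frac{160\,\sigma^2p}{\mu_j}.$$

Here we used $1+2\cdot4^l\le3\cdot4^l$ and $2^\kappa<32\sigma^2/\mu_j$. Consecutive margins differ by at least $p/D$. The total refinement cost is therefore at most

$$160\sigma^2\big(D\log(\sigma^2/\delta)+p/\delta\big).$$

By (7), the total load is below $C$ in every state once $J$ is large. Ordinary channel codes then deliver all indices reliably, with link uses and energy shared in proportion to their lengths.

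The average rate is at least $\sum_jr_jG(\eta^*(z_j)-\delta)$. By (B.4), this tends to the right side of (8) as $J\to\infty$.

Since $G'\le27e^{-3}<1.35$, (8) gives $\Delta\le1.35\,\delta\log(1+P/\eta_0)$. Finally, take

$$\sigma^2=\Lambda e^{-2C},\qquad \delta=\sigma^2\exp\Big(-\frac1{320D\sigma^2}\Big).$$

The first two terms in (7) sum to less than $C-1/2$, and the third equals $1/2$. This proves (9). ∎

## Appendix C: Proof of Lemma 6.1

We use the following inequality [15, Theorem 4]. For a vector in $\mathbb R^{2L}$, write $\mathsf N(\cdot)=e^{h(\cdot)/L}/(2\pi e)$ for its entropy power. If $X_1,X_2,N$ are independent with finite second moments, and $N$ is standard Gaussian, then

$$\mathsf N(X_1+N)\,\mathsf N(X_2+N)\ge\mathsf N(X_1)\,\mathsf N(X_2)+\mathsf N(X_1+X_2+N). \tag{C.1}$$

The function $\log(e^u+e^v)$ is convex. So (C.1) also holds with conditional entropies, when $X_1,X_2$ are conditionally independent and $N$ is independent of everything else.

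Let $\Omega',W',T'$ be the codebooks, messages and link outputs of stages $j+1,\dots,k$. Write $\varepsilon=\varepsilon_{jk}$.

*Step 1: Information in the codebooks.* Since the layers are Gaussian,

$$I(\Omega',W';Y\mid M_j)=L\log\frac{1+Sz_j}{1+Sz_k}.$$

The estimates are generated from $Y$, from $\Omega_0,\dots,\Omega_k$ and from independent link noise. Fano's inequality therefore gives $I(W';Y\mid M_j,\Omega')=L\sum_{l=j+1}^kr_l+o(L)$. Hence $I(\Omega';Y\mid M_j)=L\varepsilon+o(L)$, and $\varepsilon\ge0$.

Given $(Y,M_j)$, the transcript $T_j$ is independent of $(\Omega',W')$. It follows that

$$I(\Omega';Y\mid F_j)\le L\varepsilon+o(L),\qquad I(\Omega',W';Y\mid F_j)\le L\log\frac{1+Sz_j}{1+Sz_k}. \tag{C.2}$$

*Step 2: Copies of the stages.* Say that a density of $(V_1,V_2)$ has *coupling* $\theta$ if it has the form

$$f(v_1)\,g(v_2)\,e^{\theta\langle v_1,v_2\rangle},\qquad f,g>0.$$

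Given $M_j$, the pair is Gaussian, and inverting its covariance shows that the coupling is $\theta_j$. The likelihood of each link output, given the past, involves only one of $V_1,V_2$. So the coupling given $F_j$ is also $\theta_j$. Likewise, the coupling given $F_k$ is $\theta_k$.

Draw $K$ conditionally independent copies of $(\Omega',W',T')$ given $(Y,F_j)$. Let $F^*$ consist of $F_j$ and all the copies. By Bayes' rule, each copy multiplies the density given $F_j$ by the ratio of a density with coupling $\theta_k$ to one with coupling $\theta_j$. The coupling given $F^*$ is therefore $\theta_j-x$, where $x=Kd$.

With fresh standard Gaussian vectors $N',N''$, define

$$O_1=\sqrt{\theta_j-x}\,(V_1+V_2)+N',\qquad O_2=\sqrt x\,(V_1+V_2)+N''.$$

Observing $O_1$ lowers the coupling by $\theta_j-x$, and observing $O_2$ lowers it by $x$. Thus $V_1,V_2$ are independent given $(F_j,O_1,O_2)$. They are also independent given $\Psi=(F^*,O_1)$. We bound

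$$\Gamma=I(V_1;V_2\mid\Psi,O_2)$$

from both sides.

*Step 3: Upper bound.* Start from $I(V_1;V_2\mid F_j,O_1,O_2)=0$, and enlarge the conditioning in three steps.

First add the $K$ copies of $\Omega'$. This raises the conditional mutual information by at most the information that these copies carry about $Y$ given $(F_j,O_1,O_2)$. The copies and $(O_1,O_2)$ are mutually independent given $(Y,F_j)$. So the increase is at most $K\,I(\Omega';Y\mid F_j)$.

Next add the link outputs of each copy, one symbol at a time. Each symbol is a noisy function of one $V_i$ and of variables already in the conditioning. It cannot raise the mutual information.

Finally add the copies of $W'$. Each can be estimated reliably from $V_1$ and the conditioning, so Fano's inequality bounds the increase by $o(L)$. With (C.2), we obtain

$$\Gamma\le KL\varepsilon+o(L). \tag{C.3}$$

*Step 4: Lower bound.* Independence given $\Psi$ yields

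$$\Gamma=h(\sqrt xV_1+N''\mid\Psi)+h(\sqrt xV_2+N''\mid\Psi)-h(O_2\mid\Psi)-h(N'').$$

Also, $h(Y)=L\log[(2\pi e)^2(1+Sz_0)]$. Applying (C.1),

$$e^{\Gamma/L}\ge1+\frac{x^2s_1s_2(1+Sz_0)\,e^{-I(Y;\Psi)/L}}{\mathsf N(O_2\mid\Psi)}. \tag{C.4}$$

The entries of $V_1+V_2$ have variance $S(1+Sz_0)$, and $\theta_j<1/S$. Hence both $\mathsf N(O_2\mid\Psi)$ and $e^{I(Y;O_1)/L}$ are at most $2(1+Sz_0)$. Conditional independence of the copies and of $O_1$ gives

$$I(Y;\Psi)\le I(Y;O_1)+L\big[\Phi_j+K(\Phi_k-\Phi_j)\big]+o(L).$$

Substitute these bounds in (C.4), compare with (C.3), and let $L\to\infty$. This proves (11). ∎

## Appendix D: Proof of Proposition 6.2

Consider a successive strategy and any $\lambda>0$ such that $R\ge R_{UB}-c_1\lambda^4$, with $c_1$ as in (5). For (12) it suffices to prove $\log(1/\lambda)\le O(e^{2C})$. For (13) it suffices to prove $(r+1)\lambda\ge ce^{-2C}$. Both are immediate when $\lambda$ exceeds a constant, so assume that $\lambda$ is small.

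### A. Structure of a nearly optimal strategy

Suppose that layer $j$ is decoded in some state, and define $\tau_j$ by

$$r_j=\int_{z_j}^{z_{j-1}}\frac{dz}{z+\tau_j}.$$

Since $\varepsilon_{j-1,j}\ge0$, every state that decodes layer $j$ has $1/S\le\tau_j$.

For $z\in(z_j,z_{j-1}]$, put $\tau(z)=\tau_j$ and let $q(z)$ be the probability that layer $j$ is decoded. Put $\tau=q=0$ on layers that are never decoded and for $z>z_0$. Then $q\le G(\tau)$, and

$$R_{UB}-R=\int_0^P\Big[\phi_z(\eta^*(z))-\phi_z(\tau(z))+\frac{G(\tau(z))-q(z)}{z+\tau(z)}\Big]dz.$$

The integrand is nonnegative. Let $\mathcal B\subset[P/2,P]$ be the set where it exceeds $c_1\lambda^2$. Then $\mathcal B$ has measure at most $\lambda^2$. By (5), every other $z\in[P/2,P]$ satisfies

$$|\tau(z)-\eta^*(z)|\le\lambda,\qquad G(\tau(z))-q(z)=O(\lambda^2). \tag{D.1}$$

Choose $\zeta\in[P/2,3P/4]\setminus\mathcal B$. The states with

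$$\tau(\zeta)-\lambda\le1/S\le\tau(\zeta),\qquad 1/3\le s_1/S\le2/3$$

have probability at least $c\lambda$. By (D.1), one of them decodes the layer containing $\zeta$. Fix this state. Its gains $s_1,s_2$ lie between two positive constants, and the following three statements hold.

(i) *Every layer $k$ with $z_k\ge\zeta$ is decoded.* These layers precede the one containing $\zeta$.

(ii) *Every closed subinterval of $[P/2,P]$ of length $3D\lambda$ contains some $z_j$.* Otherwise $\tau$ is constant on that subinterval. By (D.1) and $d\eta^*/dz\ge1/D$, its length would be at most $2D\lambda+\lambda^2$.

(iii) *If $z_k\ge\zeta$ and $z_j-z_k\ge\lambda$, then $\varepsilon_{jk}=O\big((z_j-z_k)(z_j-\zeta)\big)$.* To see this, write

$$\varepsilon_{jk}=\int_{z_k}^{z_j}\Big(\frac1{z+1/S}-\frac1{z+\tau(z)}\Big)dz.$$

Outside $\mathcal B$ we have $\tau(z)-1/S\le z-\zeta+3\lambda\le4(z_j-\zeta)$. The set $\mathcal B$ contributes at most $2\lambda^2/P$.

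In this state the factor $s_1s_2/(4(1+SP))$ in (11) is at least a constant $c_2$. Also, $\theta_j$ is bounded below by a constant whenever $z_j\ge\zeta$.

### B. Proof of (12)

For every integer $l$ with $3D\lambda\le4^{-l}\le P/8$, use (ii) to choose $j(l)$ such that

$$\zeta+4^{-l}\le z_{j(l)}\le\zeta+2\cdot4^{-l}.$$

Consider two consecutive indices $j=j(l)$ and $k=j(l+1)$, and put $t=4^{-l}$. Then $t/2\le z_j-z_k\le2t$, so

$$d=\frac{z_j-z_k}{(1+Sz_j)(1+Sz_k)}=\Theta(t).$$

By (iii), $\varepsilon_{jk}\le c_3d^2$. Set

$$c_4=\max\{1,\,2ec_3/c_2\},\qquad K=\lceil c_4e^{\Phi_j}\rceil.$$

By (10), $K=O(e^{2C})$. Hence there is a constant $c_5\le P/8$ such that $t\le c_5e^{-2C}$ implies both $Kd\le\theta_j$ and $Kc_3d^2\le1$.

For such $t$, apply Lemma 6.1 and the inequality $e^u-1\le2u$ on $[0,1]$. This gives

$$2Kc_3d^2\ge c_2K^2d^2\,e^{-\Phi_j-K(\Phi_k-\Phi_j)}.$$

By the choice of $K$, it follows that $K(\Phi_k-\Phi_j)\ge1$. Therefore

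$$e^{\Phi_k}-e^{\Phi_j}\ge\frac{e^{\Phi_j}}K\ge\frac1{2c_4}. \tag{D.2}$$

Inequality (D.2) holds for every $l$ with $12D\lambda\le4^{-l}\le c_5e^{-2C}$. The number of such $l$ is at least

$$\frac{\log(1/\lambda)-2C}{\log4}-O(1).$$

The left sides of (D.2) telescope, and by (10) their sum is $O(e^{2C})$. Thus $\log(1/\lambda)=O(e^{2C})$, which proves (12).

### C. Proof of (13)

Put $t=3D\lambda$. If $(2r+3)t>P/4$, there is nothing to prove. Otherwise, use (ii) to choose one of the points $z_j$ in each of the intervals

$$[\zeta+2lt,\ \zeta+(2l+1)t],\qquad l=0,\dots,r+1.$$

Consecutive points delimit $r+1$ disjoint groups of stages. In at least one group, say stages $j+1,\dots,k$, the links are not used.

For that group $t\le z_j-z_k\le3t$, so $d=\Theta(t)$. By (iii), $\varepsilon_{jk}=O((r+1)t^2)$. Since $T_k=T_j$, the second inequality in (C.2) gives $\Phi_k-\Phi_j=O(t)$.

Apply Lemma 6.1 with $K=\lfloor\theta_j/d\rfloor$. Then $Kd\ge\theta_j/2$ and $K=O(1/t)$. Using (10), we obtain

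$$O\big((r+1)t\big)\ge\log(1+ce^{-2C}).$$

Hence $(r+1)\lambda\ge ce^{-2C}$ for a suitable constant, which proves (13). ∎
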